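\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Dichotomy for the fractional Hartree equation]
{A short proof of the blow-up and scattering dichotomy for the
fractional Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo and Zhu on radial solutions of
the $L^2$-supercritical fractional Hartree equation below the ground state.
Scattering follows from two linear inequalities between two space-time
integrals. One is the homogeneous Strichartz estimate, and the other is a
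virial estimate with a single fixed weight. Neither a critical element nor a
scattering criterion of Tao's type is needed. The same family of weights gives
finite-time blow-up for $\frac12\le s<1$, without the additional regularity
and decay assumed in the original theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the focusing fractional Hartree equation
\begin{equation}\label{eq}
iu_t-(-\Delta)^su+(|x|^{-\gamma}*|u|^2)u=0,\qquad u(0)=u_0\in H^s(\R^N),
\end{equation}
where throughout
\[
N\ge2,\qquad \tfrac12\le s<1,\qquad 2s<\gamma<\min\{N,4s\}.
\]
Equations of this kind arise in fractional quantum mechanics \cite{Laskin}.
The scaling of \eqref{eq} preserves the $\dot H^{s_c}$ norm, with
$s_c=\frac{\gamma-2s}2\in(0,s)$. Put
\[
W[u]=|x|^{-\gamma}*|u|^2,\qquad V(u)=\int W[u]|u|^2dx,\qquad
K[u]=\|u\|_{\dot H^s}^2 .
\]
The conserved mass and energy are $M[u]=\|u\|_2^2$ and
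$E[u]=\frac12K[u]-\frac14V(u)$.

Let $Q$ be a ground state of $(-\Delta)^sQ+Q-W[Q]Q=0$, and let
$\alpha=\frac{s-s_c}{s_c}$. We use two facts about $Q$, both from Zhu
\cite{Zhu}. The Pohozaev identities give $V(Q)=\frac{4s}\gamma K[Q]$, so that
$\gamma E[Q]=s_cK[Q]$. The sharp Gagliardo--Nirenberg inequality is
\begin{equation}\label{GN}
V(f)\le\frac{4s}{\gamma}
\left(\frac{M[f]^\alpha K[f]}{M[Q]^\alpha K[Q]}\right)^{s_c/s}K[f],
\qquad f\in H^s .
\end{equation}

Guo and Zhu \cite{GZ} showed that $Q$ separates scattering from blow-up for
radial data. Their scattering proof follows Kenig and Merle \cite{KM} and
Holmer and Roudenko \cite{HR}. It goes through long-time perturbation theory,
wave operators, a profile decomposition, a critical element and a rigidity
theorem. Their blow-up proof uses a variance inequality from \cite{CHKL,Zhu}.

For the radial cubic Schr\"odinger equation, Dodson and Murphy \cite{DM} found
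a shorter route. A virial estimate makes the local mass small along a sequence
of times, and a criterion of Tao \cite{Tao} then gives scattering. This was
adapted to the classical Hartree equation in \cite{Arora}, and a variant for
two dimensions was given in \cite{ADM}. The work closest to ours is that of
Sun, Wang, Yao and Zheng \cite{SWYZ}, who treat the fractional equation with a
power nonlinearity for $N\ge3$ and $s>\frac N{N+1}$. There the criterion
requires a dispersive estimate with loss of derivatives, and the virial
estimate requires commutator bounds to localize the kinetic energy.

We prove the following theorem with none of these tools.

\begin{theorem}\label{main}
Let $u_0\in H^s$ be radial with $M[u_0]^\alpha E[u_0]<M[Q]^\alpha E[Q]$, and
let $u$ be the maximal solution of \eqref{eq}.
\begin{itemize}
\item[(i)] If $\frac N{2N-1}\le s<1$ and
$M[u_0]^\alpha K[u_0]<M[Q]^\alpha K[Q]$, then $u$ is global, and there are
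$\phi_\pm\in H^s$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{-it(-\Delta)^s}\phi_\pm\|_{H^s}=0 .
\]
\item[(ii)] If $M[u_0]^\alpha K[u_0]>M[Q]^\alpha K[Q]$, then $u$ blows up in
finite time, in both time directions.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{GZ}, except that (ii) is stated there under the
further hypotheses $u_0\in H^{\max\{2s,(\gamma+1)/2\}}$ and
$|x|u_0,\ x\cdot\nabla u_0\in L^2$. The equation is written in \cite{GZ} for
$0<s<1$, but its solution and the meaning of blow-up are defined there for
$\frac12\le s<1$. That is our standing range, and we claim nothing for
$s<\frac12$.

For (i) we use two norms, $X$ stronger than $Y$, such that
$u\in L^2(\R;Y)$ implies scattering. The Strichartz estimate and the virial
identity give, respectively,
\begin{equation}\label{scheme}
\int_0^T\|u\|_X^2dt\le C_0\Big(1+\int_0^T\|u\|_Y^2dt\Big),\qquad
\int_0^T\|u\|_Y^2dt\le C(\epsilon)+\epsilon\int_0^T\|u\|_X^2dt ,
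\end{equation}
for all $T,\epsilon>0$. Taking $\epsilon=\frac1{2C_0}$ ends the proof. The
usual bound for the virial error, by the mass, produces a term that grows with
$T$. We bound it by $\|u\|_X^2$ instead, and a logarithmic cutoff makes the
constant small.

Several ingredients are borrowed. The resolvent form of the virial identity is
due to Boulenger, Himmelsbach and Lenzmann \cite{BHL}; see \cite{FCL} for
Hartree-type nonlinearities and \cite{ND} for $H^s$ solutions with a power
nonlinearity. Convex weights that are quadratic near the origin and linear at
infinity are used in \cite{DM}. Estimating Morawetz errors by Strichartz norms
over long intervals is an idea familiar from Dodson's work \cite{Dodson} on
minimal counterexamples. The local theory follows Cho, Hajaiej, Hwang and
Ozawa \cite{CHHO}. Part (ii) follows \cite{OT,BHL}, and to include $s=\frac12$
we optimize the radius, as Merle, Rapha\"el and Szeftel \cite{MRS} do to bound
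blow-up rates. Beyond textbook analysis, the only results used without proof
are the two facts about $Q$ and the linear estimates of
Proposition \ref{str}.

Section 2 contains the local theory. In Section 3 we describe the invariant
sets, derive the virial identity and prove (ii). Section 4 establishes a
coercivity inequality at fixed time, from which (i) is deduced in Section 5.

We end with some notation. We write $U(t)=e^{-it(-\Delta)^s}$, $F(u)=W[u]u$,
$\langle f,g\rangle=\int\bar fg\,dx$, and
\[
\beta(p)=\frac N2-\frac Np .
\]
The exponents $p_0$ and $2^*$ are defined by $\beta(p_0)=\frac\gamma4$ and
$\beta(2^*)=1$; thus $2^*=\infty$ if $N=2$. We have $H^s\subset L^{p_0}$. By
the Hardy--Littlewood--Sobolev inequality, $V(f)\lesssim\|f\|_{p_0}^4$ and
$F:H^s\to H^{-s}$ is continuous. The operators $P_\lambda$ and
$P_{\le\lambda}$, $\lambda\in2^{\mathbb Z}$, are smooth radial
Littlewood--Paley projections. Bernstein's inequality reads
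$\|P_\lambda f\|_q\lesssim\lambda^{\beta(q)-\beta(p)}\|P_\lambda f\|_p$ for
$p\le q\le\infty$. For radial $g$ and $2\le p<\infty$, integration along rays
gives Strauss's inequality
$|x|^{N-1}|g(x)|^p\lesssim\|g\|_p^{p-1}\|\nabla g\|_p$. Hence
\begin{equation}\label{strauss}
|P_\lambda f(x)|\lesssim(\lambda|x|^{1-N})^{1/p}\|P_\lambda f\|_p
\qquad\text{for radial }f .
\end{equation}

\section{Strichartz estimates and local theory}

\begin{proposition}[see \cite{JWY,GW}]\label{str}
Let $2\le q,p<\infty$. The estimate
\[
\|U(t)P_\lambda\phi\|_{L^q(\R;L^p)}
\lesssim\lambda^{\beta(p)-2s/q}\|P_\lambda\phi\|_2
\]
holds for all radial $\phi\in L^2$ in each of the following cases:
\begin{itemize}
\item[(a)] $\frac1q<\frac{N-1}N\beta(p)$ \ \cite[Theorem 1.1]{JWY};
\item[(b)] $s>\frac12$, $q=2$ and $\beta(p)>\frac N{2N-1}$ \
\cite[Theorem 1.5(b)]{GW}.
\end{itemize}
\end{proposition}

Fix $p_1,p_2$ with
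\begin{equation}\label{exps}
s<\beta(p_1)<\tfrac\gamma2<\beta(p_2)<\min\{2s,\tfrac N2\},
\end{equation}
and let $Y=L^{p_1}\cap L^{p_2}$.

\begin{lemma}\label{tri}
We have
\begin{align}
\big\||x|^{-\gamma}*(f_1f_2)\big\|_\infty&\lesssim\|f_1\|_Y\|f_2\|_Y,
\label{Winf}\\
\big\|\big(|x|^{-\gamma}*(f_1f_2)\big)f_3\big\|_{H^s}
&\lesssim\sum_{j=1}^3\|f_j\|_{H^s}\prod_{k\ne j}\|f_k\|_Y .\label{FHs}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{exps}, $|x|^{-\gamma}$ lies in $L^{(p_2/2)'}$ inside the unit ball
and in $L^{(p_1/2)'}$ outside it. This gives \eqref{Winf}. If
$\beta(p)=\frac\gamma2$, then $Y\subset L^p$ and
$\frac\gamma{2N}+\frac1p=\frac12$, and the Hardy--Littlewood--Sobolev
inequality gives
$\||x|^{-\gamma}*(fg)\|_{2N/\gamma}\lesssim\|f\|_2\|g\|_p$. So the $L^2$ norm
of the trilinear expression is bounded with any one factor in $L^2$ and the
other two in $Y$. The expression commutes with translations, so its difference
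under a translation is a sum of three such expressions, each with the
difference on one factor. Put that factor in $L^2$ and use
$\|f\|_{\dot H^s}^2=c\int\|f(\cdot+h)-f\|_2^2|h|^{-N-2s}dh$.
\end{proof}

\begin{proposition}[Local theory]\label{lwp}
For radial $u_0\in H^s$, \eqref{eq} has a unique maximal radial solution
$u\in C(I;H^s)\cap C^1(I;H^{-s})\cap L^2_{\rm loc}(I;Y)$. Its mass and energy
are constant, and $\|u(t)\|_{H^s}\to\infty$ at any finite endpoint of $I$.
\end{proposition}

\begin{proof}
For $p\in\{p_1,p_2\}$ choose $q$ with
$\frac{\beta(p)-s}{2s}<\frac1q<\frac{\beta(p)}{4s}$. Then $q>2$ and
$0<\beta(p)-\frac{2s}q<s$. Proposition \ref{str}(a) applies, because
$\frac1{4s}\le\frac{N-1}N$. Summing over $\lambda$ and using H\"older's
inequality in time, we find $\nu>0$ with
\[
\|U(t)\phi\|_{L^2(-T,T;Y)}\lesssim T^\nu\|\phi\|_{H^s}
\qquad(T\le1,\ \phi\text{ radial}).
\]
On $[-T,T]$ use the norm $\|u\|=\|u\|_{L^\infty H^s}+T^{-\nu}\|u\|_{L^2Y}$. By
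Minkowski's inequality and \eqref{FHs}, the map
$\Phi u=U(t)u_0+i\int_0^tU(t-\tau)F(u(\tau))d\tau$ satisfies
\[
\|\Phi u\|\lesssim\|u_0\|_{H^s}+T^{2\nu}\|u\|^3,\qquad
\|\Phi u-\Phi v\|\lesssim T^{2\nu}(\|u\|+\|v\|)^2\|u-v\|
\]
on radial functions. It is therefore a contraction on a ball, for a time
depending only on $\|u_0\|_{H^s}$. Existence, uniqueness and the blow-up
alternative follow as usual. The equation gives $u\in C^1(I;H^{-s})$ and
$\frac d{dt}M[u]=2\Re\langle u,u_t\rangle=0$.

The function $u^\lambda=P_{\le\lambda}u$ lies in $C^1(I;H^k)$ for every $k$,
and
\begin{equation}\label{reg}
i\partial_tu^\lambda=(-\Delta)^su^\lambda-F(u^\lambda)+e_\lambda,\qquad
e_\lambda=F(u^\lambda)-P_{\le\lambda}F(u).
\end{equation}
By \eqref{FHs} and dominated convergence, $e_\lambda\to0$ in
$L^1_{\rm loc}(I;H^s)$ as $\lambda\to\infty$. Now
$\frac d{dt}E[u^\lambda]=-\Re\langle e_\lambda,\partial_tu^\lambda\rangle$,
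and $\|\partial_tu^\lambda\|_{H^{-s}}\lesssim\|u_t\|_{H^{-s}}$. Integrating
and letting $\lambda\to\infty$ shows that the energy is constant.
\end{proof}

This solution belongs to the uniqueness class $C(I;H^s)\cap C^1(I;H^{-s})$
quoted in \cite{GZ}, so it is the solution considered there.

\section{Invariant sets, virial identity and blow-up}

From now on $u_0\ne0$ and $u$ are as in Theorem \ref{main}, and constants may
depend on $u_0$. Put
\[
K_*=\frac{M[Q]^\alpha K[Q]}{M[u_0]^\alpha},\qquad
K_0=\frac{\gamma E[u_0]}{s_c}.
\]
The hypothesis on the energy says that $K_0<K_*$.

\begin{lemma}[Invariant sets]\label{inv}
There is $\delta\in(0,1)$ for which the following hold.
\begin{itemize}
\item[(i)] If $K[u_0]<K_*$, then $u$ is global and stays in
$\cB=\{f\in H^s: M[f]\le M[u_0],\ K[f]\le K_0\}$. Moreover,
\begin{equation}\label{coer}
\tfrac\gamma4V(f)\le(1-\delta)sK[f]\qquad\text{for all }f\in\cB .
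\end{equation}
\item[(ii)] If $K[u_0]>K_*$, then $K[u]>K_*$ and
$sK[u]-\frac\gamma4V(u)\le-\delta K[u]$ on $I$.
\end{itemize}
\end{lemma}

\begin{proof}
If $M[f]\le M[u_0]$, then \eqref{GN} gives
$\frac\gamma4V(f)\le(K[f]/K_*)^{s_c/s}sK[f]$, which implies \eqref{coer}.
Conservation of energy gives
\[
sK[u]-\tfrac\gamma4V(u)=s_c(K_0-K[u]).
\]
When $K[u]\le K_*$ the left side is nonnegative, so $K[u]\le K_0$. The
continuous function $K[u(t)]$ therefore avoids $(K_0,K_*]$. Both assertions
follow from this, the displayed identity and Proposition \ref{lwp}.
\end{proof}

As in \cite{BHL}, let $S_m=c_s(m-\Delta)^{-1}$ for $m>0$, where
$c_s^2=\frac{\sin\pi s}\pi$. The formula
$z^s=c_s^2\int_0^\infty m^{s-1}\frac z{m+z}dm$ and its derivative in $z$ give
\begin{equation}\label{bal}
(-\Delta)^s=c_s\int_0^\infty m^{s-1}(-\Delta)S_m\,dm,\qquad
\int_0^\infty m^s\|\nabla S_mf\|_2^2\,dm=sK[f].
\end{equation}
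By a \emph{weight} we mean a smooth real function $a$ such that
$0\le\nabla^2a\le\mathrm{Id}$, $\Delta^2a\in L^{N/2}$, and every derivative of
positive order is bounded. For a weight $a$ define
\begin{align*}
K_a(f)&=\int_0^\infty m^s\int
\nabla\overline{S_mf}\cdot(\nabla^2a)\nabla S_mf\,dx\,dm,\\
L_a(f)&=\frac14\int_0^\infty m^s\int(\Delta^2a)|S_mf|^2dx\,dm,\\
V_a(f)&=\iint\frac{(\nabla a(x)-\nabla a(y))\cdot(x-y)}{|x-y|^{\gamma+2}}
|f(x)|^2|f(y)|^2dx\,dy,
\end{align*}
and $\cP_a=K_a-L_a-\frac\gamma4V_a$. The bounds on $\nabla^2a$ imply
\begin{equation}\label{signs}
0\le K_a(f)\le sK[f],\qquad 0\le V_a(f)\le V(f).
\end{equation}
The next two lemmas show that the error $L_a$ can be made small.

\begin{lemma}\label{err}
If $2\le p<2^*$ and $f\in L^p$, then
\[
|L_a(f)|\lesssim\|\Delta^2a\|_{N/2}
\sum_\lambda\lambda^{2(s-\beta(p))}\|P_\lambda f\|_p^2 .
\]
In particular, $|L_a(f)|\lesssim\|\Delta^2a\|_{N/2}K[f]$.
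\end{lemma}

\begin{proof}
By H\"older's inequality,
$|L_a(f)|\le\|\Delta^2a\|_{N/2}\int_0^\infty m^s\|S_mf\|_{2^*}^2dm$. Let
$b_\lambda=\lambda^{s-\beta(p)}\|P_\lambda f\|_p$ and
$k(z)=z^{1-s}/(1+z^2)$. Bernstein's inequality gives
$\|S_mP_\lambda f\|_{2^*}\lesssim\lambda^{1-s}(m+\lambda^2)^{-1}b_\lambda$.
Since $\sum_\lambda k(\lambda/\sqrt m)\lesssim1$, it follows that
\[
m^{s+1}\|S_mf\|_{2^*}^2
\lesssim\Big(\sum_\lambda k(\lambda/\sqrt m)\,b_\lambda\Big)^2
\lesssim\sum_\lambda k(\lambda/\sqrt m)\,b_\lambda^2 .
\]
Now integrate against $dm/m$.
\end{proof}

\begin{lemma}\label{weights}
There are weights $a_n$, $n\ge1$, such that $a_n(x)=\frac12|x|^2$ for
$|x|\le e^n$ and $\|\Delta^2a_n\|_{N/2}\to0$.
\end{lemma}

\begin{proof}
Take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. With $\rho=|x|=e^y$, define the radial function $a_n$ by
$a_n(0)=a_n'(0)=0$ and $a_n''(\rho)=\chi(y/n)$. It is affine in $\rho$ for
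$\rho\ge e^{2n}$. The eigenvalues of its Hessian are $a_n''(\rho)$ and
\[
\psi(y):=\frac{a_n'(\rho)}\rho
=\int_0^\infty e^{-\tau}\chi\Big(\frac{y-\tau}n\Big)d\tau ,
\]
and both lie in $[0,1]$. We have $\Delta a_n=N\psi+\psi'$, and
$\Delta=\rho^{-2}\partial_y(\partial_y+N-2)$ on radial functions. Hence
\[
\|\Delta^2a_n\|_{N/2}
=C\big\|\psi'''+(2N-2)\psi''+N(N-2)\psi'\big\|_{L^{N/2}(\R)} .
\]
By Minkowski's inequality, $\|\psi^{(j)}\|_{L^{N/2}(\R)}\lesssim n^{2/N-j}$
for $j=1,2,3$. This tends to zero unless $j=1$ and $N=2$, in which case the
coefficient $N(N-2)$ vanishes.
\end{proof}

The operator $\Lambda=\nabla a\cdot\nabla+\frac12\Delta a$ is skew-symmetric
and maps $H^1$ to $L^2$. By duality and interpolation it maps $H^{1/2}$ to
$H^{-1/2}$. Thus the localized virial
$\cM_a(f)=\frac12\Im\langle f,\Lambda f\rangle$ satisfies
\begin{equation}\label{Mbound}
|\cM_a(f)|\le C_a\|f\|_{H^{1/2}}^2 .
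\end{equation}

\begin{lemma}[Virial identity]\label{vir}
For every weight $a$ and every $T\in I$,
\[
\cM_a(u(T))-\cM_a(u_0)=\int_0^T\cP_a(u(t))\,dt .
\]
\end{lemma}

\begin{proof}
Let $f\in\bigcap_kH^k$ and $w=S_mf$, so that $c_sf=mw-\Delta w$. Since
$\Re\langle\Delta w,\Lambda\Delta w\rangle=0$, integration by parts gives
\[
c_s\Re\langle-\Delta w,\Lambda f\rangle=m\Re\langle-\Delta w,\Lambda w\rangle
=m\int\Big(\nabla\bar w\cdot(\nabla^2a)\nabla w
-\tfrac14(\Delta^2a)|w|^2\Big)dx .
\]
So $\Re\langle(-\Delta)^sf,\Lambda f\rangle=K_a(f)-L_a(f)$ by \eqref{bal}.
Next, $\Re(\bar f\Lambda f)=\frac12\operatorname{div}(|f|^2\nabla a)$.
Integrating by parts and symmetrizing in $x$ and $y$, we get
$\Re\langle F(f),\Lambda f\rangle=\frac\gamma4V_a(f)$. (Do this with the
kernel $(|x|^2+\eta)^{-\gamma/2}$, and let $\eta\to0$ by dominated
convergence.) Therefore \eqref{reg} yields
\[
\frac d{dt}\cM_a(u^\lambda)
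=\Re\langle i\partial_tu^\lambda,\Lambda u^\lambda\rangle
=\cP_a(u^\lambda)+\Re\langle e_\lambda,\Lambda u^\lambda\rangle .
\]
The last term is $O(\|e_\lambda\|_{H^s}\|u\|_{H^s})$, because $s\ge\frac12$.
By \eqref{signs} and Lemma \ref{err}, $\cP_a$ is continuous on $H^s$ and
bounded on bounded sets. Integrate in time and let $\lambda\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(ii)]
Since $\bar u(-t)$ is also a solution, it suffices to rule out
$[0,\infty)\subset I$. Write $K=K[u(t)]$, so that $K>K_*$. By Lemmas \ref{err}
and \ref{weights} we can fix $n$ so that the weights $a^R=R^2a_n(\cdot/R)$
satisfy $|L_{a^R}(u)|\le\frac\delta4K$ for all $R>0$; indeed,
$\|\Delta^2a^R\|_{N/2}$ does not depend on $R$. The constants below are
independent of $R$ and $t$.

The kernels of $V$ and $V_{a^R}$ agree when $|x|,|y|\le2R$. At any other
point, either $|x-y|\ge R$ or $|x|,|y|>R$. Hence
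\[
V(u)-V_{a^R}(u)\lesssim R^{-\gamma}+\|u\|_{L^{p_0}(|x|>R)}^4 .
\]
Interpolating \eqref{strauss} for $p=2$ with the $L^2$ norm gives
\[
\|u\|_{L^{p_0}(|x|>R)}^4\lesssim
\Big(\sum_\lambda(\lambda R^{1-N})^{\frac\gamma{4N}}
\min\{1,\lambda^{-s}K^{\frac12}\}\Big)^4
\lesssim R^{-\frac{(N-1)\gamma}N}K^\theta ,
\]
where $\theta=\frac\gamma{2Ns}\in(\frac1N,1)$. Let
$\kappa=\frac{(N-1)\gamma}{N(1-\theta)}$, so that $\kappa>\gamma$. As $K>K_*$,
Young's inequality gives
$\frac\gamma4(V(u)-V_{a^R}(u))\le\frac\delta4K+CR^{-\kappa}$. By
\eqref{signs} and Lemma \ref{inv}(ii),
\[
\cP_{a^R}(u)\le-\tfrac\delta2K+CR^{-\kappa}.
\]
Moreover, $\cM_{a^R}(u)=\cM_{a_n}(R^{N/2}u(R\,\cdot))$, so \eqref{Mbound}
gives $|\cM_{a^R}(u)|\lesssim1+R\|u\|_{\dot H^{1/2}}^2\lesssim1+RK$.

Let $G(t)=\int_0^tK[u(\tau)]d\tau$. Then $G(t)\ge K_*t$ and
$K[u_0]\lesssim G'(t)$. Lemma \ref{vir} now shows that
\[
G(t)\le C_1\big(1+RG'(t)+tR^{-\kappa}\big)\qquad\text{for all }t,R>0 .
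\]
For large $t$ we have $C_1\le\frac14G(t)$. The choice
$R=(4C_1t/G(t))^{1/\kappa}$ then gives $G\le2C_1RG'$, that is,
$G'G^{-1-1/\kappa}\ge ct^{-1/\kappa}$. Integrating over $[t,2t]$, we obtain
\[
ct(2t)^{-1/\kappa}\le\kappa G(t)^{-1/\kappa}\le\kappa(K_*t)^{-1/\kappa},
\]
which is false for large $t$.
\end{proof}

\section{Compactness and coercivity}

Assume from now on the hypotheses of Theorem \ref{main}(i). Fix $r$ with
$s<\beta(r)<\min\{1,\beta(p_1)\}$, and let $X$ be the space of radial
$f\in L^r$ for which
\[
\|f\|_X^2=\sum_\lambda\lambda^{2(s-\beta(r))}(1+\lambda^{2s})
\|P_\lambda f\|_r^2<\infty .
\]
Bernstein's inequality gives
\begin{equation}\label{bern}
\|P_\lambda f\|_p\lesssim\frac{\lambda^{\beta(p)-s}}{1+\lambda^s}\|f\|_X,
\qquad p\in\{r,p_1,p_2\},
\end{equation}
and the coefficients are summable in $\lambda$ because $s<\beta(p)<2s$. In
particular, a radial $f\in L^2$ with $\|f\|_X<\infty$ belongs to $X$. Since
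$\beta(r)>s\ge\frac N{2N-1}$, Proposition \ref{str}(b) applies. Squaring and
summing over $\lambda$ gives
\begin{equation}\label{Xstr}
\|U(t)\phi\|_{L^2(\R;X)}\lesssim\|\phi\|_{H^s}\qquad\text{for radial }\phi .
\end{equation}

The next lemma is a form of the radial compactness of Strauss and Lions
\cite{Strauss,Lions}.

\begin{lemma}\label{cpt}
The space $X$ embeds compactly in $Y$.
\end{lemma}

\begin{proof}
By \eqref{bern}, it suffices to show that each $P_\lambda:X\to Y$ is compact.
The functions $P_\lambda f$ with $\|f\|_X\le1$ are bounded in
$L^r\cap W^{1,\infty}$, and by \eqref{strauss} they tend to zero uniformly at
infinity. By the Arzel\`a--Ascoli theorem they are precompact in $L^\infty$,
hence in $L^p$ for every $p>r$.
\end{proof}

\begin{proposition}[Coercivity]\label{key}
For every $\epsilon>0$ there are a weight $a$ and a constant $C_\epsilon>0$
such that
\begin{equation}\label{keyineq}
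\|f\|_Y^2\le C_\epsilon\cP_a(f)+\epsilon\|f\|_X^2
\qquad\text{for all }f\in\cB\cap X .
\end{equation}
\end{proposition}

\begin{proof}
With $a_n$ as in Lemma \ref{weights} and $\eta\ge0$, let
\[
\ell_n(\eta)=\inf\Big\{\frac{\cP_{a_n}(f)}{\|f\|_X^2}:\
0\ne f\in\cB\cap X,\ \|f\|_Y^2\ge\eta\|f\|_X^2\Big\},\qquad
\ell(\eta)=\liminf_{n\to\infty}\ell_n(\eta),
\]
where $\inf\emptyset=+\infty$.

\medskip
\noindent{\bf Claim.} $\ell(0)\ge0$, and $\ell(\eta)>0$ for $\eta>0$.
\medskip

We may assume $\ell(\eta)<+\infty$. Along a subsequence, choose $f_n$
admissible in the infimum with
$\mu_n^{-2}\cP_{a_n}(f_n)\to\ell(\eta)$, where $\mu_n=\|f_n\|_X$. By
Lemma \ref{cpt} we may assume that $v_n=f_n/\mu_n$ converges in $Y$ to some
$v$, and then $\|v\|_Y^2\ge\eta$. By \eqref{signs},
\begin{equation}\label{three}
\mu_n^{-2}\cP_{a_n}(f_n)\ge K_{a_n}(v_n)-L_{a_n}(v_n)
-\frac\gamma4\int W[v_n]|f_n|^2dx .
\end{equation}
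We pass to the limit in each term.

The operator $\nabla S_m$ is bounded on $L^{p_1}$, so
$\nabla S_mv_n\to\nabla S_mv$ in $L^2_{\rm loc}$ for each $m$. The matrix
$\nabla^2a_n$ is nonnegative, and it is the identity for $|x|\le e^n$. Fatou's
lemma therefore gives
\[
\liminf_{n\to\infty}K_{a_n}(v_n)\ge
D:=\int_0^\infty m^s\|\nabla S_mv\|_2^2\,dm\in[0,\infty].
\]
If $D=0$, then $S_mv\in L^{p_1}$ is constant for some $m$, and so $v=0$.

Lemma \ref{err} with $p=r$ gives
$|L_{a_n}(v_n)|\lesssim\|\Delta^2a_n\|_{N/2}\to0$.

Finally, we show that along a subsequence
$\frac\gamma4\int W[v_n]|f_n|^2dx$ has a finite limit that is at most
$(1-\delta)D$. By \eqref{Winf}, $W[v_n]\to W[v]$ uniformly. If $v=0$, the
limit is zero, since $\|f_n\|_2$ is bounded. If $v\ne0$, then $\mu_n$ is
bounded, because $v_n\to v$ in $L^2_{\rm loc}$ and $\|\mu_nv_n\|_2$ is
bounded. So we may assume $\mu_n\to\mu\ge0$. Then $f_n\to\mu v$ in
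$L^2_{\rm loc}$, and $\mu v\in\cB$ by weak lower semicontinuity. Also $W[v]$
vanishes at infinity, by \eqref{Winf} and the density of $C_c$ in $Y$. Hence
\[
\frac\gamma4\int W[v_n]|f_n|^2dx\longrightarrow
\frac\gamma4\int W[v]|\mu v|^2dx .
\]
This limit is zero if $\mu=0$. If $\mu>0$, then by \eqref{coer} and
\eqref{bal} it equals
\[
\tfrac\gamma4\mu^{-2}V(\mu v)\le(1-\delta)sK[v]=(1-\delta)D .
\]
Thus \eqref{three} gives $\ell(\eta)\ge\delta D\ge0$. If $\eta>0$, then
$v\ne0$ and $D>0$. The claim is proved.

Let $A$ satisfy $\|f\|_Y^2\le A\|f\|_X^2$ on $X$. Choose
$0<c<\ell(\epsilon/2)$ and put $C_\epsilon=A/c$. Then take $a=a_n$, with $n$
so large that $\ell_n(\epsilon/2)\ge c$ and
$C_\epsilon\ell_n(0)\ge-\epsilon/2$. If
$\|f\|_Y^2\ge\frac\epsilon2\|f\|_X^2$, then
$C_\epsilon\cP_a(f)\ge A\|f\|_X^2\ge\|f\|_Y^2$. Otherwise the right side of
\eqref{keyineq} is at least $\frac\epsilon2\|f\|_X^2>\|f\|_Y^2$.
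\end{proof}

\section{Space-time bound and scattering}

\begin{proof}[\bf Proof of Theorem \ref{main}(i)]
By Lemma \ref{inv}, $u$ is global and stays in the bounded set
$\cB\subset H^s$. So \eqref{FHs} gives
\begin{equation}\label{FY}
\|F(u(t))\|_{H^s}\lesssim\|u(t)\|_Y^2 .
\end{equation}
Let $T>0$ and $Z=\int_0^T\|u\|_Y^2dt$, which is finite by
Proposition \ref{lwp}. Divide $[0,T]$ into at most $1+Z$ intervals $J$ with
$\int_J\|u\|_Y^2dt\le1$. Duhamel's formula from the left endpoint $t_J$,
Minkowski's inequality, \eqref{Xstr} and \eqref{FY} give
\[
\|u\|_{L^2(J;X)}\lesssim\|u(t_J)\|_{H^s}+\int_J\|F(u)\|_{H^s}dt\lesssim1 .
\]
Squaring and summing over $J$, we obtain
\[
\int_0^T\|u\|_X^2dt\le C_0(1+Z),
\]
with $C_0$ independent of $T$. In particular $u(t)\in\cB\cap X$ for almost
every $t$.

Apply Proposition \ref{key} with $\epsilon=\frac1{2C_0}$ and integrate over
$[0,T]$. By Lemma \ref{vir},
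\[
Z\le C_\epsilon\big(\cM_a(u(T))-\cM_a(u_0)\big)+\tfrac12(1+Z).
\]
The weight $a$ does not depend on $T$, so \eqref{Mbound} bounds $Z$ uniformly
in $T$. By \eqref{FY}, $F(u)\in L^1(0,\infty;H^s)$. Hence
$\phi_+=u_0+i\int_0^\infty U(-\tau)F(u(\tau))d\tau$ belongs to $H^s$, and
\[
\|u(t)-U(t)\phi_+\|_{H^s}\le\int_t^\infty\|F(u(\tau))\|_{H^s}d\tau
\longrightarrow0\qquad\text{as }t\to+\infty .
\]
The same argument for $\bar u(-t)$ gives $\phi_-$.
\end{proof}

\begin{remark}
The condition $s\ge\frac N{2N-1}$ was used only for \eqref{Xstr}. If
$s>\frac12$ and $\gamma>\frac{2N}{2N-1}$, one can choose $p_1$ and $r$ so that
also $\beta(r)>\frac N{2N-1}$. Part (i) therefore holds in this larger range,
with the same proof.
\end{remark}

\end{document}
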